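\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}

\title[Torsion-free sheaves under modifications]{Torsion-free sheaves under modifications:\\ a direct proof of a theorem of Ruppenthal and Sera}
\author{Claude}
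\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a proper modification and $\pi^T$ the analytic inverse image modulo torsion. Ruppenthal and Sera showed that $\pi_*\pi^T$ reproduces direct images of torsion-free coherent sheaves, and that $\pi^T\pi_*$ reproduces torsion-free preimages. We read off both statements from one observation: $\pi^T\pi_*\sG$ is the subsheaf of $\sG$ generated by the sections of $\pi_*\sG$. The proof takes a few lines and works on arbitrary complex spaces. We also give a direct proof of their theorem on sheaves with normal linear space, and we correct their criterion for sheaves of small corank.
\end{abstract}

\maketitle

\section{Introduction}

Coherent analytic sheaves can be moved along a proper modification $\pi\colon Y\to X$ in both directions. The direct image preserves torsion-freeness, whereas the analytic inverse image usually acquires torsion on the exceptional set. To stay among torsion-free sheaves, one divides this torsion out.

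\begin{defn}\label{defn:T}
The \emph{torsion-free preimage} of a coherent analytic sheaf $\sS$ on $X$ is
\[\pi^T\sS:=\pi^*\sS/\sT(\pi^*\sS).\]
Here $\sT$ denotes the subsheaf of germs which are annihilated by a non-zero-divisor.
\end{defn}

This construction goes back to H.~Rossi \cite{Ros68}, H.~Grauert and O.~Riemenschneider \cite{GR70,Rie71}. By Rossi's theorem, a suitable modification makes $\pi^T\sS$ locally free, so one would like to know how much is lost in passing back and forth. The main theorem of J.~Ruppenthal and M.~Sera \cite[Thm.~1.2]{RS17} says that nothing more is lost after the first step.

\begin{thm}\label{thm:main}
Let $\pi\colon Y\to X$ be a proper modification of complex spaces. Let $\sF$ be a coherent analytic sheaf on $X$ and $\sG$ a torsion-free coherent analytic sheaf on $Y$.
\begin{itemize}
\item[(i)] For $\sF=\pi_*\sG$, the canonical map $\sF\to\pi_*\pi^T\sF$ is an isomorphism.
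\item[(ii)] For $\sG=\pi^T\sF$, the canonical map $\pi^T\pi_*\sG\to\sG$ is an isomorphism.
\end{itemize}
\end{thm}

In \cite{RS17}, $\sF$ is torsion-free as well, and the proof is written for locally irreducible spaces. We need neither assumption. That proof rests on three results:
\begin{itemize}
\item[(a)] $\sF\to\pi_*\pi^T\sF$ is injective \cite[Thm.~4.1\,(i)]{RS17};
\item[(b)] $\pi^T\pi_*\sG\to\sG$ is injective \cite[Lem.~5.1]{RS17};
\item[(c)] $\pi^T$ preserves monomorphisms \cite[Lem.~6.1]{RS17}.
\end{itemize}
Statement (a) is obtained there from the theory of linear spaces; sheaf-theoretic proofs of (a) and (b) are in \cite[App.~C]{Rup14}. Together, the three results give injections in both directions. These still have to be recognized as mutually inverse, since non-isomorphic sheaves can embed into each other (take $\cO_{\CC^2}$ and the ideal of a point). Ruppenthal and Sera remark that a direct proof is possible, but do not carry it out.

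Our proof dispenses with (a), with (c) and with the comparison of two injections. We look instead at the \emph{image} of the map in (b). It is the subsheaf of $\sG$ generated by the sections over sets of the form $\pi^{-1}(U)$, and for this subsheaf both (i) and (ii) hold by definition. The one step which is not formal is the short support argument for (b). It is due to M.~Toma (see \cite[\S\,5]{RS17}), and we give it in full. The formal part is modeled on the identities $\mathfrak b^{cec}=\mathfrak b^c$ and $\mathfrak a^{ece}=\mathfrak a^e$ for contraction and extension of ideals \cite[Prop.~1.17]{AM69}, that is, on the triangle identities of an adjunction.

\medskip
The other two theorems in the introduction of \cite{RS17} concern the linear space $L(\sS)$ associated to $\sS$. They are independent of Theorem~\ref{thm:main}, and we treat them for completeness. The first one, \cite[Thm.~1.3]{RS17}, asserts that the four conditions below are equivalent. This is not true as stated, and the correct relations are as follows.

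\begin{thm}\label{thm:corank}
Let $X$ be a connected factorial Cohen-Macaulay space. Let $\sS$ be a coherent analytic sheaf of rank $r$ on $X$ with $r+m$ generators, $m\le 2$, which is locally free outside an analytic set of codimension at least $m+1$. Consider the conditions:
\begin{itemize}
\item[(1)] $\sS$ is torsion-free.
\item[(2)] $L(\sS)$ is reduced and globally irreducible.
\item[(3)] $L(\sS)$ is locally irreducible.
\item[(4)] Locally, there is an exact sequence $0\to\cO^m\to\cO^{r+m}\to\sS\to0$.
\end{itemize}
Then $(3)\Rightarrow(2)\Leftrightarrow(1)\Leftarrow(4)$, and $(1)\Rightarrow(4)$ if $m\le1$. On the other hand, $(4)$ does not imply $(3)$ for $m=1$, and $(3)$ does not imply $(4)$ for $m=2$.
\end{thm}

The second one, \cite[Thm.~1.4]{RS17}, holds as stated. It is used in Sera's extension of Takegoshi's vanishing theorem \cite{Ser16}.

\begin{thm}\label{thm:normal}
Let $\pi\colon Y\to X$ be a proper modification of a locally irreducible complex space, and let $\sS$ be a torsion-free coherent analytic sheaf on $X$ with $L(\sS)$ normal. Then the canonical map $\sS\to\pi_*\pi^T\sS$ is an isomorphism.
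\end{thm}

Here we keep the idea of \cite{RS17} to apply the Riemann extension theorem on $L(\sS)$. Linear spaces over $Y$, their primary components and the proper mapping theorem are replaced by a single estimate. It is of the kind known from the analytic criterion for integral dependence \cite{LJT08,Gaf92}.

\medskip
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, which uses nothing from the later sections. Theorems~\ref{thm:normal} and~\ref{thm:corank} are proved in Sections~\ref{sec:normal} and~\ref{sec:corank}. Section~\ref{sec:forms} gives an application to holomorphic $n$-forms. No result of \cite{RS17} is used in any proof.

\section{Modifications and torsion}\label{sec:prelim}

Complex spaces need not be reduced. A closed analytic set $A\subset Y$ is \emph{analytically rare} if every local section of $\cO_Y$ which vanishes outside $A$ is zero. On a reduced space, this means that $A$ is nowhere dense. A \emph{proper modification} is a proper surjective holomorphic map $\pi\colon Y\to X$ for which there are analytically rare sets $A\subset Y$ and $B=\pi(A)\subset X$ such that $\pi\colon Y\setminus A\to X\setminus B$ is biholomorphic.

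A section $s\in\sF(U)$ of a coherent sheaf on $X$ induces sections $\pi^*s$ of $\pi^*\sF$ and $\pi^Ts$ of $\pi^T\sF$ over $\pi^{-1}(U)$. By the definition of $\pi^*$, such sections generate all stalks of these two sheaves. The canonical map $\sF\to\pi_*\pi^T\sF$ is $s\mapsto\pi^Ts$. If $\sG$ is coherent on $Y$, then $\pi_*\sG$ is coherent by Grauert's direct image theorem \cite[Chap.~10]{GR84}, so that Definition~\ref{defn:T} applies to it.

We recall one standard fact with its proof.

\begin{lem}\label{lem:torsion}
If a local section $s$ of a coherent analytic sheaf on $Y$ vanishes outside an analytically rare set $A$, then it is a torsion section.
\end{lem}

\begin{proof}
The annihilator $\sJ$ of $s$ is a coherent ideal which equals $\cO_Y$ outside $A$. Suppose that a stalk $\sJ_y$ consists of zero-divisors. Then it lies in an associated prime of the Noetherian ring $\cO_{Y,y}$, so $a\sJ_y=0$ for some germ $a\ne0$. Hence $a\sJ=0$ near $y$, and $a$ vanishes outside $A$. This contradicts the rarity of $A$.
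\end{proof}

\section{Torsion-free preimages of direct images -- Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\sG_\pi\subset\sG$ be the $\cO_Y$-submodule generated by the sections in $\sG(\pi^{-1}(U))$, where $U$ runs through the open subsets of $X$. In other words, $\sG_\pi$ is the image of the evaluation map
\[\varepsilon\colon\pi^*\pi_*\sG\to\sG,\qquad \pi^*s\mapsto s.\]

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sG$ is torsion-free, $\varepsilon$ annihilates the torsion of $\pi^*\pi_*\sG$. Conversely, $\varepsilon$ is bijective outside $A$, so its kernel consists of torsion by Lemma~\ref{lem:torsion}. Thus $\varepsilon$ induces an isomorphism
\begin{equation}\label{eq:key}
\pi^T\pi_*\sG\overset{\sim}{\longrightarrow}\sG_\pi,\qquad \pi^Ts\mapsto s.
\end{equation}

(i) Each section of $\sG$ over a set $\pi^{-1}(U)$ is one of the generators of $\sG_\pi$. So $\pi_*\sG_\pi=\pi_*\sG=\sF$, and the direct image of \eqref{eq:key} is an isomorphism $\pi_*\pi^T\sF\to\sF$. It sends $\pi^Ts$ to $s$, so its inverse is the canonical map.

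(ii) The sheaf $\sG=\pi^T\sF$ is generated by the sections $\pi^Ts\in\sG(\pi^{-1}(U))$ with $s\in\sF(U)$. So $\sG_\pi=\sG$, and \eqref{eq:key} is the assertion.
\end{proof}

\section{Normal linear spaces -- Proof of Theorem \ref{thm:normal}}\label{sec:normal}

We only need the local description of $L=L(\sS)$ (see \cite{Fis67}). Let $s_1,\dots,s_N$ generate $\sS$ over an open set $U\subset X$, and let $\sR\subset\cO_U^N$ be their sheaf of relations. Then $L_U$ is the complex subspace of $U\times\CC^N$ whose ideal $\sI$ is generated by the linear forms $\sum a_i(x)z_i$ with $(a_i)\in\sR$. Its fibers $L_x$ are vector spaces, so $L_U$ is connected if $U$ is.

A local section $s=\sum a_is_i$ of $\sS$ defines the holomorphic function $\ell_s:=\sum a_iz_i$ on $L$, independently of the choice of the $a_i$. Moreover,
\begin{equation}\label{eq:ell}
\ell_s=0\quad\Longrightarrow\quad s=0.
\end{equation}
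Indeed, suppose that $\sum a_iz_i=\sum g_jh_j$ near a point of the zero section, where the $h_j$ are linear forms given by relations. The terms of degree one in $z$ yield $\sum a_iz_i=\sum g_j(x,0)h_j$, so $(a_i)$ is a relation.

We use two standard properties of normal spaces \cite[Chaps.~7 and~9]{GR84}. A connected normal space is irreducible. A holomorphic function on the complement of a nowhere dense analytic set extends holomorphically if it is locally bounded along that set (Riemann extension theorem).

\begin{proof}[Proof of Theorem \ref{thm:normal}]
As $\sS$ is torsion-free, both $\pi^*\sS$ and $\pi^T\sS$ are identified over $Y\setminus A$ with $\sS$ over $X\setminus B$. So $\pi^Ts=0$ implies that $s$ vanishes outside $B$, and then $s=0$ by Lemma~\ref{lem:torsion}. This proves injectivity.

For surjectivity, let $U$ be a connected neighborhood of a point $p$ with generators $s_1,\dots,s_N$ as above. Let $t$ be a section of $\pi^T\sS$ over $\pi^{-1}(U)$, and $t'\in\sS(U\setminus B)$ its restriction. Near each point of $\pi^{-1}(U)$, we can write $t=\sum a_i\,\pi^Ts_i$ with bounded holomorphic functions $a_i$. Then $\ell_{t'}(\pi(y),z)=\sum a_i(y)z_i$ for $y\notin A$. Since $\pi$ is proper, each compact set $K\subset U$ admits a constant $C$ with
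\[|\ell_{t'}(x,z)|\le C|z|\qquad\text{for } x\in K\setminus B,\ z\in L_x.\]
The space $L_U$ is connected and normal, so its proper analytic subset $L_{U\cap B}$ is nowhere dense. Hence $\ell_{t'}$ extends holomorphically to $L_U$.

Near $(p,0)$, the extension is the restriction of a holomorphic function $F$ on $U'\times\Delta$, where $U'\subset U$ is a neighborhood of $p$ and $\Delta\subset\CC^N$ is a ball around $0$. Put
\[s:=\sum_{i=1}^N\frac{\partial F}{\partial z_i}(\,\cdot\,,0)\,s_i\in\sS(U').\]
For $x\in U'\setminus B$, $z\in L_x$ and small $\lambda\in\CC$, we have $F(x,\lambda z)=\lambda\,\ell_{t'}(x,z)$. Differentiation at $\lambda=0$ gives $\ell_s(x,z)=\ell_{t'}(x,z)$. As $L$ is reduced, \eqref{eq:ell} shows that $s=t'$ on $U'\setminus B$. So $t-\pi^Ts$ is locally the class of a section of $\pi^*\sS$ which vanishes outside $A$. By Lemma~\ref{lem:torsion}, $t=\pi^Ts$ on $\pi^{-1}(U')$.
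\end{proof}

\section{Sheaves of small corank -- Proof of Theorem \ref{thm:corank}}\label{sec:corank}

We use the following published facts.
\begin{itemize}
\item On a normal space, holomorphic functions extend across analytic sets of codimension at least $2$ \cite[Chap.~7]{GR84}.
\item Over a Noetherian domain, the kernel of a map from a finite free module to a torsion-free module is reflexive. Over a factorial local ring, a finite reflexive module of rank one is free \cite[Props.~1.1 and~1.9]{Har80}.
\item If $Z$ is an analytic set of codimension at least $3$ in a Cohen-Macaulay space $\Omega$, then $H^1(\Omega,\cO)\to H^1(\Omega\setminus Z,\cO)$ is bijective (Scheja \cite{Sch64}).
\end{itemize}
The Koszul argument below is familiar from the theory of symmetric algebras; compare \cite{Avr81,HSV84}.

\begin{proof}[Proof of the implications]
Let $N=r+m$, and let $\sR\subset\cO_X^N$, $\sI$ and $L$ be as in Section~\ref{sec:normal}. Note that $X$ is normal. If $m=0$, then $\sR$ has rank zero and therefore vanishes, so all four conditions hold. Let $m\in\{1,2\}$, and let $\Sigma$ be the set where $\sS$ is not locally free. It has codimension at least $2$, and torsion sections of $\sS$ vanish outside $\Sigma$.

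\smallskip
$(3)\Rightarrow(2)$: This holds because $L$ is connected.

\smallskip
$(2)\Rightarrow(1)$: If $s$ is a torsion section, then $\ell_s$ vanishes outside the nowhere dense set $L_\Sigma$. So $\ell_s=0$, and $s=0$ by \eqref{eq:ell}.

\smallskip
$(4)\Rightarrow(1)$: Let $\alpha\colon\cO^m\to\cO^N$ be the injection in (4), and let $v$ be a local section of $\cO^N$ whose image in $\sS$ is torsion. Outside $\Sigma$, we have $v=\alpha(w)$ for a unique $w$. As $w$ extends across $\Sigma$, the image of $v$ is zero.

\smallskip
Now assume (1). Then $\sR$ is reflexive of rank $m$, and $\sD:=(\Lambda^m\sR)^{**}$ is invertible. For $m=1$, we have $\sR=\sD$, which is (4). It remains to prove (2).

Let $q\colon W:=X\times\CC^N\to X$ be the projection and $Z:=q^{-1}(\Sigma)$. The space $L\setminus Z$ is a vector bundle over the connected normal space $X\setminus\Sigma$, so it is reduced and irreducible. Hence it suffices to show that $L\cap Z$ is analytically rare in $L$. This means that a local holomorphic function $g$ on $W$ belongs to $\sI$ as soon as it does so outside $Z$.

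Since $q$ is flat, $q^*\sR$ is the kernel of $\cO_W^N\to q^*\sS$. Also, $q^*\sS$ is torsion-free, because $\sS$ embeds locally into a free sheaf. The ideal $\sI$ is the image of $q^*\sR$ under $\kappa(a):=\sum a_iz_i$. Outside $\Sigma$, the sheaf $\sR$ is locally a direct summand of $\cO_X^N$, so $\kappa$ is given there by $m$ fiber coordinates in a suitable frame. We obtain the exact Koszul sequence
\[0\to\Lambda^2q^*\sR\to q^*\sR\overset{\kappa}{\longrightarrow}\sI\to0\qquad\text{on } W\setminus Z.\]
Its first term is zero if $m=1$, and equals $q^*\sD$ if $m=2$.

We may assume that $g$ is defined on a Stein open set $\Omega$ on which $q^*\sD$ is trivial. If $m=2$, then $Z$ has codimension at least $3$ in the Cohen-Macaulay space $W$, so $H^1(\Omega\setminus Z,\cO)\cong H^1(\Omega,\cO)=0$. In both cases, therefore, $g=\kappa(a)$ for a section $a$ of $q^*\sR$ over $\Omega\setminus Z$. As $W$ is normal, $a$ extends to a section of $\cO_W^N$ over $\Omega$. Its image in $q^*\sS$ is zero by Lemma~\ref{lem:torsion}. Thus $a\in q^*\sR(\Omega)$ and $g=\kappa(a)\in\sI(\Omega)$.
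\end{proof}

The next two counter-examples complete the proof of Theorem~\ref{thm:corank}.

\begin{rem}
Let $\sS=(x^2,y^2)\subset\cO_{\CC^2}$. The hypotheses hold with $r=m=1$, and so do (1), (2) and (4). The space $L(\sS)\subset\CC^4$ is defined by
\[y^2z_1-x^2z_2=\big(y\sqrt{z_1}-x\sqrt{z_2}\big)\big(y\sqrt{z_1}+x\sqrt{z_2}\big).\]
At $(0,0,1,1)$, both factors are holomorphic and vanish, so (3) fails. The example also shows that the primary component of a linear space need not be locally irreducible, contrary to \cite[Thm.~3.4]{RS17}.
\end{rem}

\begin{rem}
Let $\sS=(x_1,x_2,x_3)\subset\cO_{\CC^3}$. The hypotheses hold with $r=1$ and $m=2$, and so do (1) and (2). The space $L(\sS)$ is defined by the minors $x_iz_j-x_jz_i$, so it is the cone over the Segre embedding of $\CP^1\times\CP^2$. A cone over a connected projective manifold is locally irreducible, so (3) holds. But the minimal free resolution of $\sS_0$ is the Koszul resolution
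\[0\to\cO_0\to\cO_0^3\to\cO_0^3\to\sS_0\to0,\]
which has length two. So (4) fails.
\end{rem}

\section{Application to holomorphic $n$-forms}\label{sec:forms}

Formula \eqref{eq:key} recovers the divisor of \cite[Thm.~8.1]{RS17} and shows that it is the largest possible one. Let $\pi\colon M\to X$ be a resolution of singularities of a reduced space of pure dimension $n$, and let $\sK_X=\pi_*\Omega^n_M$ be the Grauert-Riemenschneider canonical sheaf.

\begin{cor}
If $\pi^T\sK_X$ is locally free, then $\pi^T\sK_X\cong\Omega_M^n(-D)$ for an effective divisor $D$ supported in the exceptional set, with the following property. An effective divisor $D'$ on $M$ satisfies $\pi_*\Omega^n_M(-D')=\sK_X$ if and only if $D'\le D$.
\end{cor}

\begin{proof}
By \eqref{eq:key}, $\pi^T\sK_X\cong(\Omega^n_M)_\pi$. This is a locally free subsheaf of $\Omega^n_M$ which agrees with $\Omega^n_M$ outside the exceptional set, so it has the form $\Omega^n_M(-D)$. The equality $\pi_*\Omega^n_M(-D')=\pi_*\Omega^n_M$ says precisely that $\Omega^n_M(-D')$ contains all generators of $(\Omega^n_M)_\pi$, that is, $D'\le D$.
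\end{proof}

\end{document}
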